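# Score-based reduced-order models of quasi-geostrophic turbulence with exactly prescribed time correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

A reduced model of a turbulent flow should reproduce both the distribution of the resolved variables and their time correlations. The score-based closure of barotropic quasi-geostrophic turbulence in Ref. [1] preserves a learned density exactly, but fits correlations through an uncontrolled Galerkin approximation and misses several of them. We prove that both requirements can be met exactly, by an equation of the same form on the same variables. A finite list of lagged covariances is attained by a smooth elliptic score-based model if and only if it lies in the relative interior of the set attained by all stationary processes, with or without memory, having the prescribed density and symmetries. For a Galerkin truncation of the quasi-geostrophic equations, the covariances of the projected flow satisfy this condition whenever the learned density is sufficiently accurate. The matching model has an explicit transition law, and its correlation error is controlled uniformly over all lags. It belongs to a family with the smallest possible number of free parameters, within which calibration converges from every starting point without forward integration. The results are analytical, and we do not bound the cost of constructing this family.

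## 1. Introduction

Models of the atmosphere and ocean evolve only the largest scales of motion. The discarded scales act on the retained ones through damping, random forcing and memory, so the projected dynamics are generally not Markovian [2]. A closure is therefore judged by selected statistics, usually the stationary distribution and the time correlations of a few observables. It is natural to ask how many of these a closure without memory can reproduce.

Score-based closures take care of the stationary distribution. They combine the gradient of a learned log-density with a diffusion matrix and a circulation matrix, and preserve the density for every admissible choice of these matrices [3–5]. Giorgini [1] applied this construction to 796 Fourier coordinates of quasi-geostrophic (QG) turbulence, fitting the shell-energy correlations through a Galerkin approximation of the generator. Some fitted correlations decay too slowly. The oscillatory correlation of the mode $(1,1)$ and the negative short-lag correlation of the eddy-to-jet transfer are not recovered. That paper leaves open which correlations, and how many, can be reproduced with a given number of parameters. The revised Ref. [5] gives a sufficient condition for exact recovery, but it requires the observed conditional evolution to form a semigroup on a finite library. Projected turbulence need not have this property.

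Related problems have been studied in other settings. Sums of scalar diffusions give flexible autocorrelations with a prescribed marginal, using hidden variables [6]. Diffusions have also been built as invertible images of simpler ones [7,8], and Gaussian-preserving latent transitions have recently been used in discrete time [9]. For a single random vector, coordinatewise transformations of a Gaussian miss some feasible covariance matrices, whereas piecewise-uniform copulas reach the interior of the feasible set [10]. Closest to our argument are the coding theorems of Kieffer [11] and of Alpern and Prasad [12], which produce prescribed finite-dimensional marginals from an aperiodic transformation. Their codes are measurable maps into discrete alphabets and do not give a stochastic differential equation.

In this work, we determine all finite lists of covariances that elliptic score-based models can attain, and we construct a matching model as a smooth invertible image of an Ornstein–Uhlenbeck process. No semigroup or closure assumption is made on the data. The construction adapts the idea of approximation by conjugation [13,14]. It uses Moser's flow [15] and an equivariant Gaussian version, proved below, of the approximation theorem of Brenier and Gangbo [16].

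## 2. The quasi-geostrophic system and its symmetries

On the doubly periodic domain, the vorticity $\zeta=\Delta\psi$ obeys

$$
\partial_t\zeta+J(\psi,\zeta)+\beta\,\partial_x\psi=-\mu\zeta+\nu\Delta\zeta+\xi,\qquad \mu>0. \tag{1}
$$

The forcing of Ref. [1] is white in time and has positive variance on every nonzero wavevector with $|k_x|,|k_y|\le170$. We take the Galerkin truncation of Eq. (1) to these wavevectors as the reference system. It idealises the simulations of Ref. [1], which also involve time stepping and a filter. Projection onto $0<|\boldsymbol k|\le16$ gives the high-fidelity process $X^{\rm HF}$ in $\mathbb R^n$, with $n=796$.

The truncated system is an elliptic diffusion with smooth coefficients. Advection conserves enstrophy, so powers of the enstrophy are Lyapunov functions. By standard theory [17], there is a unique stationary law, it has a density and all moments, and the stationary process is mixing. The support theorem [18] applies as well. Hence $X^{\rm HF}$ has a stationary density $p_{\rm HF}$ and two further properties:

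- It has *full support*: its joint law at any finite set of distinct times charges every nonempty open set.
- It is *decorrelating*: $\operatorname{Cov}(f(X_t),g(X_0))\to0$ as $|t|\to\infty$, for all square-integrable $f,g$.

By uniqueness, its law is also invariant under the group generated by translations and the meridional reflection,

$$
\widehat\zeta_{\boldsymbol k}\mapsto e^{i\boldsymbol k\cdot\boldsymbol r}\widehat\zeta_{\boldsymbol k},
\qquad
\widehat\zeta_{(k_x,k_y)}\mapsto-\widehat\zeta_{(k_x,-k_y)}.
$$

We use only the following structure.

**(A1)** $G$ is a compact group of orthogonal matrices preserving an orthogonal splitting $\mathbb R^n=W\oplus\mathbb C\oplus\mathbb C$, with $\dim W>\dim G$. It acts on each copy of $\mathbb C$ by multiplication by unit complex numbers. It acts freely on a connected, open, invariant cone $\Omega\subset W$ of full measure.

**(A2)** The prescribed density is $p\propto q_{\rm G}e^h$, where $q_{\rm G}$ is a nondegenerate Gaussian density, $h$ is smooth and bounded, and both are $G$-invariant.

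**(A3)** The target observables belong to $L^2(p)$ and are continuous on an open invariant set $\mathcal O$ of full Lebesgue measure.

To verify (A1) for the QG group, take the modes $(15,0)$ and $(16,0)$ as the two copies of $\mathbb C$. Define $\Omega$ by

$$
\widehat\zeta_{(1,0)}\ne0,\qquad \widehat\zeta_{(0,1)}\ne0,\qquad
\bigl(|\widehat\zeta_{(1,1)}|,|\widehat\zeta_{(1,2)}|\bigr)\ne\bigl(|\widehat\zeta_{(1,-1)}|,|\widehat\zeta_{(1,-2)}|\bigr).
$$

The complement is an algebraic set of codimension two, so $\Omega$ is connected and has full measure. The last condition excludes stabilising elements that contain the reflection. The first two exclude nontrivial translations.

Assumption (A2) is the form of the density learned in Ref. [1]. If that density has not been symmetrised, one may take $G$ trivial, and then (A1) holds for every $n\ge5$. Assumption (A3) covers all observables examined in Ref. [1], including kurtosis, increment flatness, Fourier coefficients and the eddy-to-jet transfer.

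We will use one consequence of (A1) repeatedly. Equip $W$, $W\oplus\mathbb C$ or $\mathbb R^n$ with an invariant probability density. Orbits are null sets, so the quotient measure has no atoms. A Borel section of the orbit map therefore gives, up to invariant null sets, a bijection

$$
x\mapsto(U(x),\ell(x))\in G\times[0,1],\qquad U(U'x)=U'U(x),\quad \ell(U'x)=\ell(x), \tag{2}
$$

which carries the measure to Haar measure times Lebesgue measure.

## 3. Correlation targets for closure modelling

As in Ref. [1], a score-based model is

$$
dx_t=\bigl[M\nabla\log p+\nabla\cdot M\bigr](x_t)\,dt+\sqrt{2D(x_t)}\,dB_t,
\qquad M=D+R, \tag{3}
$$

where $B$ is a Wiener process, $D$ is symmetric and $R$ is antisymmetric. Its generator is $\mathcal Lu=p^{-1}\nabla\cdot(pM^{\mathsf T}\nabla u)$. We call it an *elliptic model* if $M$ is smooth, $D$ is everywhere positive definite, $M(Ux)=UM(x)U^{\mathsf T}$ for $U\in G$, and the solution is nonexplosive with stationary density $p$.

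We compare these models with a much larger class. An *admissible process* is any stationary process with one-time density $p$ and $G$-invariant law, realised as a Borel function $X(\ell,t)$ of time and a uniform label $\ell\in[0,1]$. It may have hidden variables and arbitrary memory. Write

$$
K^X_{fg}(t)=\operatorname{Cov}\bigl(f(X_t),g(X_0)\bigr).
$$

For $f,g\in L^2(p)$ this is continuous in $t$, by stationarity and the continuity of translations in $L^2$.

Fix observables $f_k,g_k$ and lags $t_k>0$, for $k=1,\dots,m$. Define

$$
c(X)=\bigl(K^X_{f_kg_k}(t_k)\bigr)_{k\le m},\qquad
\mathcal C(p)=\{c(X):X\text{ admissible}\}.
$$

Choosing between two processes by an initial coin toss shows that $\mathcal C(p)$ is convex.

Some targets may be redundant, for example because total energy is the sum of the shell energies. For $\lambda\in\mathbb R^m$ and each distinct target lag $\tau$, set

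$$
A_\tau(x,y)=\sum_{k:\,t_k=\tau}\lambda_k\int_G g_k(Ux)f_k(Uy)\,dU,
$$

$$
\square_\tau(x,x';y,y')=A_\tau(x',y)+A_\tau(x,y')-A_\tau(x,y)-A_\tau(x',y').
$$

Call $\lambda$ *redundant* if every $\square_\tau$ vanishes on $\mathcal O^4$. Let $V$ be the orthogonal complement of the redundant vectors. It does not depend on $p$. Its dimension $r$ is the number of independent targets, and we assume $r\ge1$.

If $X'$ is an independent copy of an admissible process $X$, invariance gives

$$
\lambda\cdot c(X)=-\tfrac12\sum_\tau\mathbb E\,\square_\tau(X_0,X'_0;X_\tau,X'_\tau).
$$

Thus $\mathcal C(p)\subset V$. Interiors and balls of covariance vectors are taken in $V$ from now on.

The next lemma shows that a process of full support lies strictly inside $\mathcal C(p)$. Its proof is a stationary version of the exchange argument of optimal transport. Let $t_-$ and $t_+$ be the smallest and largest target lags, and define

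$$
\Delta_t(\lambda)=\sum_\tau\Bigl[\square_\tau(X_t,X'_t;X_{t+\tau},X'_{t+\tau})+\square_\tau(X_{t-\tau},X'_{t-\tau};X_t,X'_t)\Bigr],
$$

$$
\varrho(X)=\frac{t_-}{2(t_-+t_+)}\ \min_{\lambda\in V,\ |\lambda|=1}\mathbb E\,[\Delta_0(\lambda)]_+ . \tag{4}
$$

This quantity involves only averages over pairs of independent trajectories.

**Lemma 1.** *Let $p$ be any invariant density for which (A3) holds. If $X$ is admissible and has full support, then $\varrho(X)>0$, and $\mathcal C(p)$ contains the open ball of radius $\varrho(X)$ about $c(X)$.*

*Proof.* Fix a unit vector $\lambda\in V$. Let $\mathcal T$ be the periodic set $[0,t_-)+(t_-+t_+)\mathbb Z$, shifted by an independent uniform amount. No two points of $\mathcal T$ differ by a target lag. Form $(Y,Y')$ from $(X,X')$ by exchanging the two values at each time $t\in\mathcal T$ with $\Delta_t(\lambda)>0$.

The pair $(Y,Y')$ is stationary and $G$-invariant. The rule is symmetric in the two copies, so $Y$ and $Y'$ have the same law. Since $\{Y_t,Y'_t\}=\{X_t,X'_t\}$, both have one-time density $p$. Hence $Y$ is admissible.

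At most one of the times $0$ and $\tau$ is exchanged. Either exchange adds $\square_\tau(X_0,X'_0;X_\tau,X'_\tau)$ to $A_\tau(X_0,X_\tau)+A_\tau(X'_0,X'_\tau)$. Summing over $\tau$ and shifting the exchanged time to zero gives

$$
2\lambda\cdot\bigl(c(Y)-c(X)\bigr)=\frac{t_-}{t_-+t_+}\,\mathbb E[\Delta_0(\lambda)]_+ . \tag{5}
$$

Suppose this vanishes. By full support and continuity, $\Delta_0(\lambda)\le0$ for all values of its arguments in $\mathcal O$. Exchanging the two arguments at time zero reverses its sign, so it vanishes identically. Setting the two copies equal at all times except $0$ and $\tau$ gives $\square_\tau\equiv0$. Then $\lambda$ is redundant, a contradiction.

Compactness of the unit sphere gives $\varrho(X)>0$. By Eq. (5), the support function of the convex set $\mathcal C(p)-c(X)$ is at least $\varrho(X)$ in every unit direction of $V$. This proves the inclusion. ∎

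## 4. Score-based models with an explicit transition law

### 4.1 Representation of the stationary density

Let $\gamma$ denote the standard Gaussian measure, or its density, in any dimension. Let $Q_t$ be the semigroup generated by $\Delta-x\cdot\nabla$. The following is Moser's construction [15] with a Gaussian reference.

**Lemma 2.** *Let $\rho$ be smooth, bounded above and bounded away from zero, with $\int\rho\,d\gamma=1$. Put $v_\rho=\int_0^\infty\nabla Q_t\rho\,dt$. The time-one map $N_\rho$ of*

$$
\frac{dx}{d\tau}=\frac{v_\rho(x)}{1-\tau+\tau\rho(x)}
$$

*is a smooth diffeomorphism carrying $\gamma$ to $\rho\gamma$. It commutes with $G$ if $\rho$ is invariant, and*

$$
\int|N_\rho(x)-x|\,d\gamma\le\int|v_\rho|\,d\gamma. \tag{6}
$$

*Proof.* Mehler's formula gives $|\nabla Q_t\rho|\le\|\rho\|_\infty(e^{2t}-1)^{-1/2}$, so $v_\rho$ is bounded. It is the gradient of a Lipschitz weak solution of $(\Delta-x\cdot\nabla)u=1-\rho$, and is therefore smooth by elliptic regularity. The velocity field is smooth and bounded, so its flow consists of diffeomorphisms.

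Since $\nabla\cdot(\gamma v_\rho)=\gamma(1-\rho)$, the densities $(1-\tau+\tau\rho)\gamma$ solve the continuity equation of this flow. Integrating the speed against them gives Eq. (6). Equivariance holds because $Q_t$ commutes with orthogonal maps. ∎

Let $L(z)=\bar x+C_{\rm G}^{1/2}z$, where $\bar x$ and $C_{\rm G}$ are the mean and covariance of $q_{\rm G}$, and take $\rho\propto e^{h\circ L}$. Then $T_{\rm ss}=L\circ N_\rho$ is an equivariant diffeomorphism carrying $\gamma$ to $p$.

### 4.2 Construction and calibration of the diffusion and circulation matrices

Write $z=(w,a,b)\in W\oplus\mathbb C\oplus\mathbb C$ and consider

$$
\begin{aligned}
dw&=-\varepsilon w\,dt+\sqrt{2\varepsilon}\,dB^w,\\
da&=(-\kappa+i\omega)a\,dt+\sqrt{2\kappa}\,dB^a,\\
db&=-\varepsilon b\,dt+\sqrt{2\varepsilon}\,dB^b,
\end{aligned} \tag{7}
$$

with independent standard Wiener processes in all real coordinates. For $\varepsilon,\kappa>0$, this is a decorrelating elliptic model for $\gamma$ with a constant mobility $M_0=D_0+R_0$.

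Let $T$ be any equivariant smooth diffeomorphism carrying $\gamma$ to $p$. The process $x_t=T(z_t)$ is a nonexplosive diffusion with stationary density $p$. For test functions $u,v$, its generator satisfies

$$
-\mathbb E_p[v\,\mathcal Lu]=\mathbb E_\gamma\bigl[\nabla(u\circ T)^{\mathsf T}M_0\nabla(v\circ T)\bigr].
$$

By the chain rule, it is the elliptic model (3) with

$$
D=\bigl(T'D_0T'^{\mathsf T}\bigr)\circ T^{-1},\qquad
R=\bigl(T'R_0T'^{\mathsf T}\bigr)\circ T^{-1}, \tag{8}
$$

where $T'$ is the Jacobian matrix. We call it a *transported model*. It has no hidden variables, because $T$ is invertible.

The states $z_0,z_{t_1},\dots,z_{t_m}$ are jointly Gaussian, with $\mathbb E[z_tz_0^{\mathsf T}]=e^{-M_0t}$, and can be drawn directly. For a family $T_\theta$, and with the observables centred under $p$, define

$$
\widehat\Gamma_k(\theta)=f_k(T_\theta z_{t_k})\,g_k(T_\theta z_0),\qquad
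\Gamma(\theta)=\mathbb E\,\widehat\Gamma(\theta). \tag{9}
$$

The vector $\Gamma(\theta)$ is exactly the covariance vector of the model. Equation (9) replaces the Galerkin prediction of Ref. [1], and it requires no integration of Eq. (3).

To fit a target $c$, we use the projected Robbins–Monro iteration [19]

$$
\theta_{i+1}=\operatorname{Proj}_\Theta\Bigl[\theta_i-\frac{2}{i+2}\bigl(\widehat\Gamma(\theta_i)-c\bigr)\Bigr],\qquad i\ge0, \tag{10}
$$

with a fresh Gaussian sample at every step. Here $\Theta$ is a compact convex parameter set.

Appendix A constructs the family $T_\theta$. The slow variable $w$ labels a trajectory, and the phase of $a$ is a clock along it. The slow modulus of $b$ selects among finitely many admissible processes, with probabilities controlled by $\theta$. These roles are first assigned by measurable maps, which are then replaced by diffeomorphisms.

## 5. Results

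Throughout this section, (A1)–(A3) hold. The first result identifies the correlations that the model class can reproduce.

**Theorem 1.** *A vector $c\in\mathbb R^m$ is the covariance vector of an elliptic model if and only if $c\in\operatorname{int}\mathcal C(p)$. Every such vector is attained by a transported model.*

An elliptic model is an admissible process and has full support [18], so necessity follows from Lemma 1. In particular, the interior is nonempty and hence dense in $\mathcal C(p)$. Memory and hidden variables therefore cannot lower the infimum of any continuous loss on the target covariances. Sufficiency follows from part (i) of the next theorem.

**Theorem 2.** *Let $\Theta\subset\operatorname{int}\mathcal C(p)$ be compact and convex with nonempty interior, and let $0<\delta\le\frac12$. There are constants $\varepsilon,\kappa,\omega>0$ and a smooth $r$-parameter family $T_\theta$, $\theta\in\Theta$, defining transported models with the following properties.*

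*(i) The calibration map is $C^1$ and satisfies*

$$
|\Gamma(\theta)-\theta|+\|\nabla\Gamma(\theta)-I\|\le\delta\qquad(\theta\in\Theta). \tag{11}
$$

*If the closed $\delta$-ball about $c$ lies in $\Theta$, then $\Gamma(\theta_c)=c$ for exactly one $\theta_c\in\Theta$.*

*(ii) Suppose the centred observables lie in $L^4(p)$. For such a $c$, every $\theta_0\in\Theta$ and every $N\ge1$, iteration (10) satisfies*

$$
\mathbb E|\Gamma(\theta_N)-c|^2\le\frac{36}{N+2}\sum_{k=1}^m\|f_k\|_4^2\|g_k\|_4^2. \tag{12}
$$

*(iii) Suppose such a $c$ equals $c(X)$ for a given decorrelating admissible process $X$, and let $\mathcal F\subset L^2(p)$ be finite. The construction can be arranged so that the model at $\theta_c$ also satisfies*

$$
\sup_{t\ge0}\bigl|K^{\rm model}_{fg}(t)-K^X_{fg}(t)\bigr|\le\delta\qquad(f,g\in\mathcal F). \tag{13}
$$

*Proof.* Equations (11) and (13) are proved in Appendix A. By Eq. (11), the map $\theta\mapsto c+\theta-\Gamma(\theta)$ is a contraction of $\Theta$ into itself. This gives $\theta_c$.

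For (ii), Eq. (11) implies $(\Gamma(\theta)-c)\cdot(\theta-\theta_c)\ge\frac12|\theta-\theta_c|^2$. Every model has marginal $p$, so Hölder's inequality gives

$$
\mathbb E|\widehat\Gamma(\theta)-c|^2\le\sigma^2:=4\sum_k\|f_k\|_4^2\|g_k\|_4^2.
$$

The projection is nonexpansive. Hence $e_i=\mathbb E|\theta_i-\theta_c|^2$ obeys

$$
e_{i+1}\le\frac{i}{i+2}\,e_i+\frac{4\sigma^2}{(i+2)^2}.
$$

Induction gives $e_N\le4\sigma^2/(N+2)$ for $N\ge1$. Finally, $|\Gamma(\theta)-c|\le\frac32|\theta-\theta_c|$. ∎

The bound (12) depends only on the fourth moments of the observables. It does not involve the lags, the mixing time or the derivatives of $T_\theta$.

We now apply these results to QG turbulence, allowing the learned density to differ from $p_{\rm HF}$. Let $\mathcal F$ be a finite family containing the target observables, each scaled to unit variance under $p_{\rm HF}$. We say that $p$ has *error at most $e$* if some $G$-invariant coupling $(x,\tilde x)$ of $p_{\rm HF}$ and $p$ satisfies

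$$
\mathbb E|f(x)-f(\tilde x)|^2\le e^2\qquad(f\in\mathcal F).
$$

Put $\varrho=\varrho(X^{\rm HF})$, which is positive by Lemma 1.

**Corollary 3.** *Suppose $6\sqrt m\,e<\varrho$. For every $\delta>0$ there is a transported model on the resolved Fourier modes, with stationary density exactly $p$, such that*

$$
K^{\rm model}_{f_kg_k}(t_k)=K^{\rm HF}_{f_kg_k}(t_k)\qquad(k=1,\dots,m),
$$

$$
\sup_{t\ge0}\bigl|K^{\rm model}_{fg}(t)-K^{\rm HF}_{fg}(t)\bigr|\le\delta+3e+\frac{18\sqrt m\,e}{\varrho}\qquad(f,g\in\mathcal F).
$$

*Proof.* Since $\mathcal C(p_{\rm HF})\subset[-1,1]^m$, we have $\varrho\le\sqrt m$ and $e<1/6$.

By invariance of the coupling, $U(x)$ in Eq. (2) is independent of $(\ell(x),U(x)^{-1}\tilde x)$. Sampling the conditional law of $U(x)^{-1}\tilde x$ given $\ell(x)$ represents the coupling as $\tilde x=\Phi(x,v)$, where $v$ is an independent uniform variable and $\Phi(Ux,v)=U\Phi(x,v)$.

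Let $v_t$ be an independent stationary decorrelating process with uniform marginal. If $Y$ is admissible for $p_{\rm HF}$, then $\widetilde Y_t=\Phi(Y_t,v_t)$ is admissible for $p$, and

$$
|K^{\widetilde Y}_{fg}(t)-K^Y_{fg}(t)|\le2e+e^2\le3e.
$$

It is decorrelating whenever $Y$ is, because sums of product functions are dense in $L^2$. Comparing support functions and using Lemma 1, we find that $\mathcal C(p)$ contains the open ball of radius $\varrho-3\sqrt m\,e>\varrho/2$ about $c=c(X^{\rm HF})$.

If $e=0$, apply Theorem 2(iii) to $\widetilde X^{\rm HF}$. Otherwise put $\eta=6\sqrt m\,e/\varrho<1$ and

$$
c'=c+\frac{1-\eta}{\eta}\bigl(c-c(\widetilde X^{\rm HF})\bigr).
$$

Then $|c'-c|<\varrho/2$, so a transported model attains $c'$. Choose that model with probability $\eta$ and $\widetilde X^{\rm HF}$ otherwise. Both have marginal $p$, so the mixture is admissible and decorrelating. Its covariance vector is $c$. At every lag, its covariances on $\mathcal F$ differ from the reference ones by at most $3e+\eta[(1+e)^2+1]\le3e+3\eta$. Apply Theorem 2(iii) to this mixture. ∎

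The target list may contain, simultaneously, the unsymmetrised shell-energy correlations and all the other correlations examined in Ref. [1], at any finite set of positive lags. This includes the oscillatory and negative correlations missed there.

The last result shows that the parameter count is optimal, and that the ansatz of Ref. [1] cannot have the same reach. That ansatz is $D=C+\Pi\Lambda\Pi^{\mathsf T}$ and $R=\Pi A_{\boldsymbol r}\Pi^{\mathsf T}$. Here $C,\Lambda$ are positive diagonal matrices, $A_{\boldsymbol r}$ is constant and antisymmetric, and $\Pi(x)$ is a regularised projection tangent to the level sets of the total energy $E$. It has $215+215+199=629$ parameters.

**Proposition 4.** *(i) A family whose covariance vector is a locally Lipschitz function of fewer than $r$ parameters attains only a null subset of $\operatorname{int}\mathcal C(p)$.*

*(ii) For the symmetrised covariances of the 16 shell energies at the 63 lags of Ref. [1], elliptic models attain a nonempty open subset of $\mathbb R^{8568}$. The ansatz of Ref. [1] attains a set of Hausdorff dimension at most 629, whichever library or fitting method is used.*

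*(iii) Every model in that ansatz satisfies $K_{EE}(t)\ge K_{EE}(0)-q_Et$, where $q_E=\mathbb E_p[\nabla E^{\mathsf T}C\nabla E]$.*

*Proof.* Locally Lipschitz maps do not increase Hausdorff dimension, which proves (i).

The shell energies are invariant and linearly independent modulo constants, so their covariances have no redundancy. Theorem 1, followed by symmetrisation, gives an open set of dimension $63\cdot136=8568$.

On compact parameter sets of the ansatz, $D\succeq d_*I$ for some $d_*>0$. Moreover, $M$ and its parameter derivatives are bounded uniformly in $x$, since the entries of $\Pi$ are quadratic forms divided by $\nabla E^{\mathsf T}\Lambda\nabla E$ plus a positive constant. Let $u_t$ and $\tilde u_t$ be the evolutions of $f$ under two such models, with norms taken in $L^2(p)$. The energy identity and Young's inequality give

$$
\frac12\frac d{dt}\|u_t-\tilde u_t\|^2\le\frac{\|M-\widetilde M\|_\infty^2}{4d_*}\|\nabla\tilde u_t\|^2,
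\qquad
\int_0^\infty\|\nabla\tilde u_t\|^2dt\le\frac{\|f\|^2}{2d_*}.
$$

Thus $\|u_t-\tilde u_t\|\le\|M-\widetilde M\|_\infty\|f\|/(2d_*)$. The covariance map is locally Lipschitz, which proves (ii).

For (iii), let $u_t$ be the evolution of the centred energy, and write $K=K_{EE}$. The ansatz has $R\nabla E=0$ and $D\nabla E=C\nabla E$, so $\dot K=-\mathbb E_p[\nabla u_t^{\mathsf T}D\nabla E]$. The Cauchy–Schwarz inequality and the energy identity give

$$
\bigl(K(0)-K(t)\bigr)^2\le q_Et\,\frac{K(0)-\|u_t\|^2}{2}\le q_Et\,\bigl(K(0)-K(t)\bigr).
$$

The last step uses $\|u_t-u_0\|^2\ge0$. ∎

Reference [1] restricts $q_E$ to an interval determined by the forcing. Part (iii) then excludes some feasible targets, since increasing the rates in Eq. (7) makes $K_{EE}(t)$ arbitrarily small at any fixed $t>0$. Theorem 1 would therefore be false under these energy constraints. Our models retain the spatial symmetries but do not impose the energy constraints.

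## 6. Conclusions

We have characterised the finite lists of covariances that elliptic score-based models can reproduce. Apart from its boundary, the attainable set is the same as for arbitrary stationary processes. For the truncated QG system with a sufficiently accurate learned density, the approximate calibration of Ref. [1] can therefore be replaced by an exact one, with an error bound at all remaining lags. Covering an open set of $r$ independent targets requires $r$ parameters, and $r$ suffice. This answers the question left open there.

The restriction to finitely many targets is necessary. A Markov model matching all pairs of observables at lags $t$ and $2t$ would force the reference process to satisfy the Chapman–Kolmogorov equation at those lags. Our models store the memory relevant to the targets in the fine dependence of $D$ and $R$ on the state. Nothing is guaranteed for other observables or for responses to forcing.

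The parameter count and the rate (12) apply once the family $T_\theta$ has been built. Its fixed part is constructed from path laws and may be very complicated. We have no bound on its size, and we have not evaluated $\varrho$ or $e$ for the data of Ref. [1]. Equations (8) and (9) remain exact for any equivariant diffeomorphism carrying $\gamma$ to $p$. A natural next step is to test how much of the attainable set is reached by invertible networks of moderate size.

## Appendix A. Construction of the calibrated family

Replacing $X$ by $T_{\rm ss}^{-1}(X)$ and $f$ by $f\circ T_{\rm ss}$, we assume $p=\gamma$. Observables are centred, and norms and inner products are those of $L^2(\gamma)$. A map is *Gaussian-preserving* if it carries $\gamma$ to $\gamma$, possibly between spaces of different dimension. For such maps,

$$
S_j\to S\text{ in measure}\quad\Longrightarrow\quad\|f\circ S_j-f\circ S\|\to0\quad\text{for all }f\in L^2(\gamma). \tag{14}
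$$

This follows by approximating $f$ by bounded continuous functions.

### A.1 Smooth approximation of equivariant maps

**Lemma 3.** *Let $S$ be an equivariant Gaussian-preserving Borel map of $W\oplus\mathbb C$, or of $\mathbb R^n$, to itself. Then $S$ is a limit in measure of endpoints of smooth, compactly supported isotopies that start at the identity and consist of equivariant Gaussian-preserving diffeomorphisms.*

*Proof.* Let $d$ be the dimension. The action is free on the connected cone $\Omega\times\mathbb C$ or $\Omega\times\mathbb C^2$, where orbits have codimension at least three. The part $\Omega_L$ of this cone in $\{|x|<L\}$ is connected, by radial rescaling.

*Step 1: approximation without preserving the measure.* Define $S_L(x)=S(x)\mathbf 1_{\{|S(x)|<L\}}$ for $|x|<L$, and $S_L(x)=x$ otherwise. Then $S_L\to S$ in $L^1(\gamma)$.

Fix $L$ and $\eta>0$. The quotient $\Omega_L/G$ is a manifold with smooth local sections. By Lusin's theorem and Vitali's covering theorem, we can choose finitely many disjoint closed coordinate balls $\mathcal B_i$ in it, sections $\sigma_i$ over disjoint neighbourhoods of these balls, and points $y_i\in\Omega_L$ with the following property. Outside a set of measure $\eta$, every $x\in\Omega_L$ has the form $U\sigma_i(\bar x)$ with $\bar x\in\mathcal B_i$, and $|S_L(x)-Uy_i|<\eta$. Let $x_i$ be the image under $\sigma_i$ of the centre of $\mathcal B_i$. Perturbing the $y_i$, we may assume that all the $x_i$ and $y_i$ lie on distinct orbits.

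Removing finitely many orbits leaves $\Omega_L$ connected. We can therefore move the $x_i$ to the $y_i$, one at a time, along smooth paths avoiding the orbits of the other points. Using local sections and a partition of unity in time, the velocity of each path extends to an equivariant vector field supported near the orbits of that path. The flows give an equivariant isotopy, compactly supported in $\Omega_L$, whose endpoint sends $Ux_i$ to $Uy_i$.

Precede this isotopy by flows that contract each $\mathcal B_i$ towards its centre, lifted through $\sigma_i$. For sufficiently strong contractions, the combined endpoint is within $2\eta$ of $S_L$ outside the exceptional set. Its $L^1(\gamma)$ distance from $S_L$ is at most $2\eta+2L\eta$. We thus obtain compactly supported equivariant isotopies $k^j_s$ with $k^j_1\to S$ in $L^1(\gamma)$.

*Step 2: restoring the measure.* Let $\rho^j_s\gamma$ be the image of $\gamma$ under $k^j_s$. The function $\rho^j_s$ is smooth, positive, invariant, and equal to one outside a ball. By Lemma 2,

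$$
\phi^j_s=N_{\rho^j_s}^{-1}\circ k^j_s
$$

is an equivariant Gaussian-preserving isotopy from the identity. Joint smoothness in $(s,x)$ follows from $\nabla Q_t\rho=e^{-t}Q_t\nabla\rho$.

We show that the correction tends to zero. Let $q_t(x|y)$ be the transition density of $Q_t$. Reversibility gives $\gamma v_\rho=\int\mathcal J(y)\rho(y)\,d\gamma(y)$, where

$$
\mathcal J(y)(x)=\int_0^\infty(\nabla_x+x)q_t(x|y)\,dt
=\int_0^\infty q_t(x|y)\Bigl[e^{-t}y-\frac{x-e^{-t}y}{e^{2t}-1}\Bigr]dt.
$$

The $L^1(dx)$ norm of the integrand is at most $e^{-t}|y|+\sqrt d\,e^{-2t}(1-e^{-2t})^{-1/2}$. Hence $y\mapsto\mathcal J(y)$ is continuous into $L^1(dx)$, with norm at most $|y|+\sqrt d$.

Since $v_1=0$ and $S$ preserves $\gamma$, we have $\int\mathcal J(Sz)\,d\gamma(z)=0$. Equation (6) now gives

$$
\int|\phi^j_1-k^j_1|\,d\gamma\le\int|v_{\rho^j_1}|\,d\gamma\le\int\bigl\|\mathcal J(k^j_1z)-\mathcal J(Sz)\bigr\|_{L^1(dx)}\,d\gamma(z).
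$$

The last integrand tends to zero in measure. It is uniformly integrable because $k^j_1\to S$ in $L^1(\gamma)$. Thus $\phi^j_1\to S$ in $L^1(\gamma)$.

*Step 3: compact support.* Let $v$ be the velocity field of $\phi^j_s$. The flux $F=\gamma v$ is divergence-free. Define the antisymmetric equivariant matrix field

$$
\mathsf A(x)=\int_0^1\tau^{d-2}\bigl[F(\tau x)x^{\mathsf T}-xF(\tau x)^{\mathsf T}\bigr]d\tau.
$$

Its divergence is $\int_0^1\partial_\tau[\tau^{d-1}F(\tau x)]\,d\tau=F(x)$. For a smooth radial cutoff $\chi_0$, the field $\gamma^{-1}\nabla\cdot(\chi_0\mathsf A)$ is equivariant and compactly supported, and its flow preserves $\gamma$. This flow agrees with $\phi^j_s$ on any given ball once $\chi_0=1$ on all trajectories starting there. Taking increasing balls completes the proof. ∎

### A.2 Encoding a stationary process

Write $y=(w,a)$, and let $\mathcal P^\varepsilon_t$ be the semigroup of the first two equations in (7). We allow $\varepsilon=0$, in which case $w$ is frozen. For a period $P\ge1$, set

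$$
\omega=2\pi/P,\qquad\kappa=P^{-5/2}.
$$

With this choice the clock is accurate over bounded times, but its noise suppresses recurrences after a full period.

Let $\chi(U)$ be the complex number by which $U$ multiplies $a$. For an admissible process $X$, use Eq. (2) on $W$ to define

$$
S^X(w,a)=U(w)\,X\Bigl(\ell(w),\ \frac P{2\pi}\arg\bigl(\chi(U(w))^{-1}a\bigr)\Bigr),\qquad\arg\in[0,2\pi).
$$

This map is equivariant. It is Gaussian-preserving because the group element, the label and the relative phase are independent, and every $X_t$ has law $\gamma$.

**Lemma 4.** *For centred $f,g\in L^2(\gamma)$ and each $t\ge0$,*

$$
\langle g\circ S^X,\mathcal P^0_t(f\circ S^X)\rangle\to K^X_{fg}(t)\qquad(P\to\infty).
$$

*If $X$ is decorrelating, the convergence is uniform in $t\ge0$, and the average of $f\circ S^X$ over $a$ tends to zero in $L^2$.*

*Proof.* Write $K=K^X_{fg}$. Measured in time units, the phase advances by $t+Z_t$ modulo $P$, where

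$$
Z_t=\frac P{2\pi}\operatorname{Arg}\Bigl(1+\sqrt{e^{2\kappa t}-1}\;a'/a_0\Bigr),
$$

$\operatorname{Arg}$ is the principal argument, and $a'$ is an independent copy of $a_0$. This increment is independent of $w$ and of the initial phase. Let $\tau_t$ be its representative in $[-P/2,P/2)$.

Averaging over the uniform initial phase, the inner product in the lemma equals $\mathbb E\,K_P(\tau_t)$, where

$$
K_P(\tau)=\Bigl(1-\frac{|\tau|}P\Bigr)K(\tau)+\frac{|\tau|}P\,K(\tau-P\operatorname{sgn}\tau).
$$

The second term accounts for crossing the end of the period. Since $|\operatorname{Arg}(1+z)|\le\pi|z|$,

$$
|Z_t|\le P^{-1/4}\sqrt t\;|a'/a_0|\qquad(t\le P/2). \tag{15}
$$

Continuity and boundedness of $K$ give convergence, uniformly on bounded time intervals.

Now let $X$ be decorrelating. We have $|K_P(\tau)|\le\sup_{|s|\ge|\tau|}|K(s)|$. For uniformity it therefore suffices to show that $|\tau_t|\to\infty$ in probability whenever $t$ and $P$ both tend to infinity. For $t\le P/2$, this follows from Eq. (15).

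For $t>P/2$, condition on $a_0$ and put $A=|a_0|(e^{2\kappa t}-1)^{-1/2}$. The angle in $Z_t$ has the law of $\operatorname{Arg}(A+a')$, whose density is at most

$$
\frac1{2\pi}\int_0^\infty s\,e^{-(s-A)^2/2}\,ds\le\frac{1+\sqrt{2\pi}A}{2\pi}.
$$

Since $2\kappa t\ge P^{-3/2}$ and $\mathbb E|a_0|=\sqrt{\pi/2}$, the density of $\tau_t$ is at most $P^{-1}+\pi P^{-1/4}$. This tends to zero, as required.

Finally, the squared norm of the average over $a$ is $P^{-2}\int_0^P\!\int_0^PK^X_{ff}(t-t')\,dt\,dt'$, which tends to zero. ∎

### A.3 Proof of Eqs. (11) and (13)

*Step 1: a loop through finitely many processes.* Choose $d_0>0$ and admissible processes $X^1,\dots,X^J$ such that the convex hull of their covariance vectors contains the closed $2d_0$-neighbourhood of $\Theta$. Let $X^0$ be the process in part (iii). If none is given, take any admissible process whose covariance vector lies in $\Theta$. Put $c^0=c(X^0)$ and fix $\eta\in(0,1)$.

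By Eq. (2), there is an equivariant Gaussian-preserving isomorphism $\iota:W\oplus\mathbb C\to\mathbb R^n$, defined modulo null sets. Take $P$ large, and approximate each $\iota^{-1}\circ S^{X^j}$ using Lemma 3.

Traversing the resulting isotopies forwards and backwards gives a smooth, compactly supported loop $\phi_s$, $s\in[0,1]$, of equivariant Gaussian-preserving diffeomorphisms of $W\oplus\mathbb C$. It equals the identity near $s=0$ and $s=1$, and passes through the $j$th approximation at an interior point $s^j$. Define

$$
f^{[s]}=f\circ\iota\circ\phi_s,\qquad
C^\varepsilon_k(s,s')=\bigl\langle g_k^{[s]},\mathcal P^\varepsilon_{t_k}f_k^{[s']}\bigr\rangle.
$$

By Eq. (14), $s\mapsto f^{[s]}$ is continuous in $L^2$. The vector $C^0(s,s)$ belongs to $V$, because it is the covariance vector of an admissible process.

Choose smooth positive probability densities $\pi_j$ on $[0,1]$, equal to one near both endpoints and concentrated near $s^j$. Put $\bar c_j=\int C^0(s,s)\pi_j(s)\,ds$. By Lemmas 3 and 4, we can choose first $P$, then the loop, then the $\pi_j$, so that

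$$
|\bar c_j-c(X^j)|<\eta d_0\qquad(j=0,\dots,J).
$$

Comparing support functions, the hull of $\bar c_1,\dots,\bar c_J$ contains the $d_0$-neighbourhood of $\Theta$.

*Step 2: the parameter.* The point $c^0+(1-\eta)(c^0-\bar c_0)/\eta$ is interior to that hull. Hence $c^0=\sum_{j=0}^J\alpha^0_j\bar c_j$, with positive weights summing to one and $\alpha^0_0=1-\eta$.

Consider the probability weights proportional to $\alpha_j^0e^{\lambda\cdot\bar c_j}$, for $\lambda\in V$. The mean map of this exponential family is a diffeomorphism from $V$ onto the interior of the hull of all the $\bar c_j$ [20]. Inverting it gives smooth positive weights on a neighbourhood of $\Theta$, with

$$
\sum_j\alpha_j(\theta)=1,\qquad\sum_j\alpha_j(\theta)\bar c_j=\theta,\qquad\alpha_0(c^0)=1-\eta.
$$

The density $\pi_\theta=\sum_j\alpha_j(\theta)\pi_j$ therefore satisfies

$$
\int_0^1C^0(s,s)\pi_\theta(s)\,ds=\theta. \tag{16}
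$$

The variable $u(b)=1-e^{-|b|^2/2}$ is uniform under $\gamma$. Let $\Psi_\theta$ be the radial diffeomorphism of $\mathbb C$ for which $u(\Psi_\theta b)$ is the quantile of $\pi_\theta$ at level $u(b)$. It is smooth in $(\theta,b)$ and equals the identity near zero and outside a fixed ball. Set

$$
H_\theta(y,b)=\bigl(\phi_{u(\Psi_\theta b)}(y),\,b\bigr).
$$

These are equivariant Gaussian-preserving diffeomorphisms of $\mathbb R^n$. They are smooth in $\theta$ and equal the identity outside a fixed compact set.

*Step 3: the limit of small $\varepsilon$.* Put $u^\theta_t=u(\Psi_\theta b_t)$ and $S_*(y,b)=\iota(y)$. The processes $y_t$ and $b_t$ are independent. By Eq. (16), the covariance vector $\Gamma^*(\theta)$ of $S_*(H_\theta z_t)$ therefore satisfies

$$
\Gamma^*_k(\theta)-\theta_k=\mathbb E\,\mathcal E_k(u^\theta_0,u^\theta_{t_k}),\qquad
\mathcal E_k(s,s')=C^\varepsilon_k(s,s')-C^0_k(s,s). \tag{17}
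$$

As $\varepsilon\to0$, $\mathcal P^\varepsilon_t\to\mathcal P^0_t$ strongly. The functions $f^{[s]}$ form a compact subset of $L^2$, so $C^\varepsilon\to C^0$ uniformly. Also, $u\circ\Psi_\theta$ is Lipschitz uniformly on $\Theta$, and $\mathbb E|b_{t_k}-b_0|^2\to0$. Consequently,

$$
\sup_{\theta\in\Theta}\mathbb E\,\mathcal E_k(u^\theta_0,u^\theta_{t_k})^2\to0. \tag{18}
$$

To control derivatives, let $\partial$ denote differentiation in a unit direction of $\theta$. Put $v=(\Psi_\theta')^{-1}\partial\Psi_\theta$, $v_t=v(b_t)$ and $t=t_k$. The field $v$ is bounded and Lipschitz, uniformly in $\theta$, and does not depend on $\varepsilon$. The density of $(b_0,b_t)$ is proportional to

$$
\exp\Bigl[-\frac{|b_0+b_t|^2}{4(1+e^{-\varepsilon t})}-\frac{|b_0-b_t|^2}{4(1-e^{-\varepsilon t})}\Bigr].
$$

Integrating by parts, the derivative of Eq. (17) equals $\mathbb E[\mathcal E_k(u^\theta_0,u^\theta_t)\,\Xi]$, where

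$$
\Xi=-\nabla\!\cdot v(b_0)-\nabla\!\cdot v(b_t)
+\frac{(v_0+v_t)\cdot(b_0+b_t)}{2(1+e^{-\varepsilon t})}
+\frac{(v_0-v_t)\cdot(b_0-b_t)}{2(1-e^{-\varepsilon t})}.
$$

This identity holds first for smooth $\mathcal E_k$, and then for continuous $\mathcal E_k$ by uniform approximation.

The last term of $\Xi$ is bounded in modulus by the Lipschitz constant of $v$ times a chi-squared variable with two degrees of freedom. Thus $\Xi$ is bounded in $L^2$, uniformly in $\varepsilon$ and $\theta$. Equation (18) and the Cauchy–Schwarz inequality show that $\Gamma^*$ tends to the identity in $C^1(\Theta)$. Fix a small $\varepsilon>0$.

*Step 4: smoothing the remaining map.* For $F,F'\in C_c^\infty(\mathbb R^n)$, write $F_\theta=F\circ H_\theta$, and likewise for $F'$. Then $\partial F_\theta=\mathsf v\cdot\nabla F_\theta$, where $\mathsf v=(H_\theta')^{-1}\partial H_\theta$ is smooth and compactly supported. Since $H_\theta$ preserves $\gamma$, we have $\nabla\cdot(\gamma\mathsf v)=0$. With $\mathcal P_t$ the semigroup of the full system (7), integration by parts gives

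$$
\partial\langle F'_\theta,\mathcal P_tF_\theta\rangle
=-\langle F'_\theta,\mathsf v\cdot\nabla\mathcal P_tF_\theta\rangle-\langle\mathsf v\cdot\nabla\mathcal P_t^*F'_\theta,F_\theta\rangle.
$$

By Mehler's formula, $\nabla\mathcal P_t$ and $\nabla\mathcal P^*_t$ have $L^2$ operator norm at most $(e^{2t\min(\varepsilon,\kappa)}-1)^{-1/2}$. The $C^1(\Theta)$ norm of $\langle F'_\theta,\mathcal P_tF_\theta\rangle$ is therefore at most a constant times $\|F\|\|F'\|$. By density, the same holds for all $F,F'\in L^2$.

Apply Lemma 3 to the Gaussian-preserving map $S_*$, obtaining a diffeomorphism $T_*$ close to it in measure. Define

$$
T_\theta=T_*\circ H_\theta .
$$

By Eq. (14) and the preceding bound, $\Gamma$ can be made arbitrarily close to $\Gamma^*$ in $C^1(\Theta)$. This proves Eq. (11), with an error that can be made arbitrarily small after Steps 1 and 2 have been fixed.

*Step 5: all lags.* Suppose now that $X^0$ is decorrelating. For $f\in\mathcal F$, put $f^\circ=f\circ S^{X^0}$, and let $\overline{f^\circ}$ be its average over $a$. In Step 1, Lemmas 3 and 4 allow us to require also that, for all $f,g\in\mathcal F$,

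$$
\sup_{t\ge0}\bigl|\langle g^\circ,\mathcal P^0_tf^\circ\rangle-K^{X^0}_{fg}(t)\bigr|\le\eta,\qquad
\|\overline{f^\circ}\|\le\eta,\qquad
\int\|f^{[s]}-f^\circ\|^2\pi_0(s)\,ds\le\eta. \tag{19}
$$

The evolution of $a$ contracts functions with zero $a$-average by the factor $e^{-\kappa t}$, and it commutes with the evolution of $w$. Hence

$$
\|(\mathcal P^\varepsilon_t-\mathcal P^0_t)f^\circ\|\le2\eta+e^{-\kappa t}\|(Q_{\varepsilon t}-I)f^\circ\|, \tag{20}
$$

where $Q$ acts on $w$. The last term tends to zero uniformly in $t$ as $\varepsilon\to0$. We require it to be at most $\eta$ in Step 3.

In Step 4, we require $\|f\circ T_*-f\circ S_*\|\le\eta$. We also make the error in Eq. (11) so small that the parameter $\theta_c$ matching $c=c^0$ satisfies $\alpha_0(\theta_c)\ge1-2\eta$. Then

$$
\|f\circ T_{\theta_c}-f^\circ\|
\le\eta+\Bigl(\int\|f^{[s]}-f^\circ\|^2\pi_{\theta_c}(s)\,ds\Bigr)^{1/2}
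\le\eta+\bigl(\eta+8\eta\|f\|^2\bigr)^{1/2}. \tag{21}
$$

Since $\mathcal P_t$ is a contraction, Eqs. (19)–(21) bound the left-hand side of Eq. (13) by a constant times $\sqrt\eta$. The constant depends only on the norms of the functions in $\mathcal F$. Choosing $\eta$ small at the outset proves Eq. (13). Composing $T_\theta$ with $T_{\rm ss}$ returns to the original coordinates. ∎
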